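\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Damped oscillatory integrals]{A short proof of the damped decay estimate\\ for convex functions of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a convex function of finite type in $d$ variables, and let $\sigma^z$ be a smooth measure on its graph multiplied by the $z$-th power of the Hessian determinant. For analytic $\phi$ and $z=1/2+it$, Lee and Oh proved
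\[ |\widehat{\sigma^z}(\xi)|\le C(1+|t|)^3|\xi|^{-d/2} \]
when $d=2,3$, and the same bound with a logarithmic loss when $d=4$. Their argument uses $o$-minimal structures and the stationary set method. We give a short, self-contained proof that needs only calculus and Cauchy's theorem. It also shows that the theorem holds for smooth $\phi$, without analyticity.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of a smooth, compactly supported measure on a hypersurface in $\R^{d+1}$ is $O(|\xi|^{-d/2})$ if the Gaussian curvature has no zeros. Zeros of the curvature slow the decay, and one may try to restore it by weighting the measure with a power of the curvature. This paper concerns the power $1/2$, the one suggested by stationary phase, on convex hypersurfaces.

Let $\phi:[-2,2]^d\to\R$ be smooth and convex, and let $B_r$ be the open ball of radius $r$ about the origin. We assume that $\phi$ is of finite type, that is, no line has contact of infinite order with its graph. By compactness, there are then an integer $k\ge2$ and a number $m>0$ such that
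\begin{equation}\label{type}
\sum_{j=2}^k|(\theta\cdot\nabla)^j\phi(x)|\ge m,\qquad x\in\overline{B_1},\quad \theta\in\mathbb S^{d-1}.
\end{equation}
We write $\bH\phi=\det(\partial_i\partial_j\phi)$. This function is smooth and nonnegative, and it equals the Gaussian curvature of the graph up to a smooth positive factor. For $\re z>0$ we put $\bH^z\phi=(\bH\phi)^z$, with $0^z=0$.

\subsection{The damped oscillatory integral}
Fix $\psi\in C_c^\infty(B_1)$, and let $\sigma^z$ be the measure $\bH^z\phi\,\psi\,dx$ lifted to the graph of $\phi$. For $\xi=(\xi',\xi_{d+1})\in\R^d\times\R$ we have
\[
\widehat{\sigma^z}(\xi)=\int e^{-i(x\cdot\xi'+\phi(x)\xi_{d+1})}\,\bH^z\phi(x)\,\psi(x)\,dx.
\]
Sogge--Stein \cite{SS} obtained decay of order $d/2$ for $z=2d$, with no convexity assumption. Cowling--Mauceri \cite{CoM} lowered the exponent to $[(d+3)/2]$ for convex hypersurfaces of finite type, and Bruna--Nagel--Wainger \cite{BNW} found the sharp undamped estimate for the same class.

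Cowling--Disney--Mauceri--M\"uller \cite{CDMM} proved decay of order $d/2$ for every sufficiently smooth weight between $0$ and $\bH^{1/2}\phi$. This does not cover $\bH^{1/2}\phi$ itself, which need not be differentiable. They also showed that for $d\ge5$ the decay can fail with this weight, even if $\phi$ is analytic. Counterexamples with flat convex hypersurfaces are due to Carbery--Ziesler \cite{CZ}.

The dimensions $2\le d\le4$ were treated by Lee--Oh \cite{LO} for analytic $\phi$. They allow any $z$ with $\re z=1/2$, and so obtain restriction, convolution, and maximal estimates by analytic interpolation. Their proof, the only one we know of, develops a weighted form of the stationary set method of Basu--Guo--Zhang--Zorin-Kranich \cite{BGZZ}. It depends on the $o$-minimality of $\R_{an,exp}$ \cite{DMM} and on the stability of constructible functions under integration \cite{ClM}.

\subsection{Main result}
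We give an elementary proof of the following theorem. For analytic $\phi$ it is \cite[Theorem 1.1]{LO}.

\begin{thm}\label{main}
Let $2\le d\le4$, and let $\phi:[-2,2]^d\to\R$ be smooth, convex, and of finite type. There is a constant $C=C(d,\phi,\psi)$ such that, for all $z=1/2+it$ with $t\in\R$ and all $|\xi|\ge2$,
\begin{equation}\label{decay}
|\widehat{\sigma^z}(\xi)|\le C(1+|t|)^3
\begin{cases}
|\xi|^{-d/2}, & d=2,3,\\[2pt]
|\xi|^{-2}\log|\xi|, & d=4.
\end{cases}
\end{equation}
\end{thm}

As in \cite{LO}, we decompose the integral according to the height of the phase and rescale each piece, so that the phase has no critical point. The difficulty is to show that such a piece decays like the inverse square of the frequency, although its amplitude is only Lipschitz. This is the step for which \cite{LO} uses $o$-minimality. We carry it out on each ray separately, by means of two facts about functions of one variable.

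The first is that if $u>0$ and $u^2$ has a bounded fourth derivative, then $u''$ is bounded from below, and hence bounded in $L^1$. For $u$ constant outside an interval, this is seen by looking at a point where $u''$ is smallest (Lemma \ref{root}). The second is that an $L^1$ bound on $u''$ gives quadratic Fourier decay for the complex powers $u^{1+i\tau}$. For this we extend $u$ to the upper half-plane by its tangent lines and rotate a contour (Lemma \ref{power}). Neither step requires a decomposition near the zeros of $\bH\phi$, or any information about them.

The decomposition and rescaling in Section \ref{sec:decomp} are a shortened version of those in \cite[Section 4]{LO}, which draw on \cite{BNW,CDMM}. Integration along rays also goes back to \cite{BNW}. Lemma \ref{root} is a second order relative of Glaeser's inequality \cite{Gl}. Up to a constant, it can also be deduced from the Fefferman--Phong decomposition of a nonnegative $C^{3,1}$ function into squares of $C^{1,1}$ functions \cite{FP,LM}. The extension in Lemma \ref{power} is the simplest case of the standard almost analytic extension (see, e.g., \cite[Section 3.1]{H}). No result from these works is assumed below.

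\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} states the one-dimensional estimate, Proposition \ref{oned}, and disposes of the nearly horizontal frequencies. Section \ref{sec:decomp} deduces Theorem \ref{main} from the proposition, and Section \ref{sec:oned} proves the proposition.

\subsection*{Notation}
The norm $\|G\|_{C^N(\Omega)}$ is $\max_{|\alpha|\le N}\sup_\Omega|\partial^\alpha G|$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. In Sections \ref{sec:prelim} and \ref{sec:decomp} the implicit constants depend only on $d$, $\phi$, and $\psi$. From now on $z=1/2+it$.

\section{Preliminary reductions}\label{sec:prelim}

All the cancellation we use comes from the next proposition.

\begin{prop}\label{oned}
Let $M\ge1$, and let $J$ be an open interval of length at most $M$. Let $g\in C^4(J)$ be real-valued, $f\in C_c^4(J)$ nonnegative, and $a\in C_c^2(J)$. Suppose that
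\[
\inf_J|g'|\ge 1/M,\qquad \|g'\|_{C^3(J)},\ \|f\|_{C^4(J)},\ \|a\|_{C^2(J)}\le M.
\]
Then, for all real $\lambda\ne0$ and $t$, with $C_M$ depending only on $M$,
\begin{equation}\label{oned-est}
\Big|\int_J e^{i\lambda g(r)}f(r)^{1/2+it}a(r)\,dr\Big|\le C_M(1+|t|)^3\lambda^{-2}.
\end{equation}
\end{prop}

Fix a nonnegative $\chi\in C_c^\infty(B_1)$ equal to $1$ on $\supp\psi$, and set $V=1+2\sup_{B_1}|\nabla\phi|$.

Suppose first that $|\xi'|\ge V|\xi_{d+1}|$. Put $\theta=\xi'/|\xi'|$ and $G(x)=\theta\cdot x+\phi(x)\xi_{d+1}/|\xi'|$. Then $\|G\|_{C^4(B_1)}\lesssim1$ and $\theta\cdot\nabla G\ge1/2$ on $B_1$. On each chord of $B_1$ parallel to $\theta$ we apply Proposition \ref{oned}, with $\lambda=-|\xi'|$ and with $g,f,a$ the restrictions of $G$, $\chi\bH\phi$, $\psi$. Integrating over the chords gives $|\widehat{\sigma^z}(\xi)|\lesssim(1+|t|)^3|\xi|^{-2}$, which implies \eqref{decay}.

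In the remaining case $\xi=-\lambda(v,1)$ with $|v|<V$ and $|\lambda|\sim|\xi|$. We may assume $|\lambda|\ge2$, since \eqref{decay} is trivial for $|\xi|\lesssim1$. Let $\omega$ be a point where $\phi(x)+v\cdot x$ attains its minimum over $\overline{B_1}$. We allow $\omega$ to lie on the boundary, so it does not matter whether the phase has a critical point. Set
\[
\Phi(x)=\phi(x)-\phi(\omega)+v\cdot(x-\omega),\qquad
\cI=\int e^{i\lambda\Phi(x)}\,\bH^z\phi(x)\,\psi(x)\,dx.
\]
Since $|\widehat{\sigma^z}(\xi)|=|\cI|$, it remains to estimate $\cI$ uniformly in $v$.

\section{Decomposition of the integral $\cI$}\label{sec:decomp}

The function $\Phi$ is convex, $\Phi(\omega)=0$, and $0\le\Phi\lesssim1$ on $\overline{B_1}$. In particular, $\Phi$ is nondecreasing along every segment in $\overline{B_1}$ that starts at $\omega$. Its derivatives of order at least two are those of $\phi$.

\subsection{Normalization of $\Phi$}
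We use the following consequence of Taylor's theorem. Let $\Delta\subset\R^n$ be the simplex with vertices $0,e_1,\dots,e_n$, let $\Omega$ be convex with $\Delta\subset\Omega\subset[-1,1]^n$, and let $G$ be smooth near $\Omega$. Then, for $N\ge1$,
\begin{equation}\label{taylor}
\|G\|_{C^N(\Omega)}\le C_{n,N}\Big(\sup_\Delta|G|+\max_{|\alpha|=N}\sup_\Omega|\partial^\alpha G|\Big).
\end{equation}
Indeed, let $P$ be the Taylor polynomial of $G$ at $0$ of degree $N-1$. The last term in \eqref{taylor} controls $\|G-P\|_{C^N(\Omega)}$. Hence the right-hand side controls $\sup_\Delta|P|$. This in turn controls $\|P\|_{C^N([-1,1]^n)}$, because all norms on a finite-dimensional space are equivalent.

\begin{lem}\label{growth}
For $x\in\overline{B_1}$ we have $\Phi(x)\gtrsim|x-\omega|^k$.
\end{lem}

\begin{proof}
Write $x=\omega+r\theta$ with $|\theta|=1$ and $0\le r\le2$, and let $G(s)=\Phi(\omega+sr\theta)$. Then $0\le G\le\Phi(x)$ on $[0,1]$. By \eqref{type}, and by \eqref{taylor} with $n=1$ and $N=k+1$,
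\[
r^k\lesssim\sum_{j=2}^k|G^{(j)}(0)|\lesssim\Phi(x)+r^{k+1}.
\]
This proves the lemma for $r\le r_0$, where $r_0>0$ depends only on $\phi$. If $r>r_0$, then $\Phi(x)\ge\Phi(\omega+r_0\theta)\gtrsim1$.
\end{proof}

For $h>0$ let $K_h=\{x\in\overline{B_1}:\Phi(x)\le h\}$. We normalize this set by maximizing a determinant, as in the usual proof of Auerbach's lemma.

\begin{lem}\label{normal}
For each $h>0$ there is an invertible matrix $T$ with $\|T\|\lesssim1$ such that the set $\Omega=T^{-1}(K_h-\omega)$ lies in $[-1,1]^d$ and the function
\[
\Phi_h(y)=h^{-1}\Phi(\omega+Ty)
\]
satisfies $\|\Phi_h\|_{C^6(\Omega)}\lesssim1$.
\end{lem}

\begin{proof}
The set $K_h-\omega$ is compact and convex, contains $0$, and has nonempty interior. Among the $d\times d$ matrices whose columns belong to it, choose $T$ with $|\det T|$ maximal. Then $T$ is invertible, and $\Delta\subset\Omega$ by convexity. If $y\in\Omega$, replacing the $j$-th column of $T$ by $Ty$ multiplies the determinant by $y_j$, so $|y_j|\le1$. Thus $\Omega\subset[-1,1]^d$.

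Applying Lemma \ref{growth} to the columns gives $\|T\|\lesssim\min\{1,h^{1/k}\}$. So the derivatives of $\Phi_h$ of order $N=\max\{k,6\}$ are $O(h^{-1}\|T\|^N)=O(1)$ on $\Omega$. Since $0\le\Phi_h\le1$ on $\Omega$, the last assertion follows from \eqref{taylor}.
\end{proof}

\subsection{The dyadic pieces}
Let $\mathbb D=\{2^j:j\in\mathbb Z\}$. Fix $\eta\in C_c^\infty((1/4,1))$ such that $\sum_{h\in\mathbb D}\eta(s/h)=1$ for $s>0$, and a nonnegative $\tilde\eta\in C_c^\infty((1/4,1))$ equal to $1$ on $\supp\eta$. By Lemma \ref{growth}, the only zero of $\Phi$ in $\overline{B_1}$ is $\omega$. Hence $\cI=\sum_{h\in\mathbb D}\cI_h$, where
\[
\cI_h=\int e^{i\lambda\Phi(x)}\,\bH^z\phi(x)\,\eta(\Phi(x)/h)\,\psi(x)\,dx,
\]
and $\cI_h=0$ unless $h\lesssim1$.

\begin{prop}\label{piece}
For $h\in\mathbb D$ we have $|\cI_h|\lesssim h^{d/2}\min\{1,(1+|t|)^3(\lambda h)^{-2}\}$.
\end{prop}

\begin{proof}
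Take $T$, $\Omega$, and $\Phi_h$ from Lemma \ref{normal}. On the open set
\[
\cD=\{y:\ \omega+Ty\in B_1,\ 1/4<\Phi_h(y)<1\}\subset\Omega
\]
define
\[
f(y)=\tilde\eta(\Phi_h(y))\,\chi(\omega+Ty)\,\bH\Phi_h(y),\qquad
a(y)=\eta(\Phi_h(y))\,\psi(\omega+Ty).
\]
Both functions have compact support in $\cD$, and $f\ge0$. By Lemma \ref{normal} their $C^4$ norms are $O(1)$. Also $f=\bH\Phi_h$ on $\supp a$, and
\[
\bH\phi(\omega+Ty)=h^d(\det T)^{-2}\,\bH\Phi_h(y).
\]
We substitute $x=\omega+Ty$ in $\cI_h$. Since $\re z=1/2$, the powers of $|\det T|$ cancel in modulus, and
\[
|\cI_h|=h^{d/2}\Big|\int_{\cD}e^{i\lambda h\Phi_h(y)}f(y)^z a(y)\,dy\Big|.
\]
In particular, $|\cI_h|\lesssim h^{d/2}$.

For the other bound we use polar coordinates. Fix $\theta\in\mathbb S^{d-1}$, and put $g(r)=\Phi_h(r\theta)$ and $J=\{r>0:r\theta\in\cD\}$. The function $g$ vanishes at $0$, and it is convex and nondecreasing as long as $\omega+rT\theta\in\overline{B_1}$. Therefore $J$ is an open subinterval of $(0,\sqrt d)$, possibly empty, and
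\[
g'(r)\ge\frac{g(r)}r\ge\frac1{4\sqrt d},\qquad r\in J.
\]
Thus Proposition \ref{oned} applies to $g(r)$, $f(r\theta)$, and $r^{d-1}a(r\theta)$ with $M\lesssim1$. It gives
\[
\Big|\int_J e^{i\lambda h g(r)}f(r\theta)^z a(r\theta)\,r^{d-1}\,dr\Big|\lesssim(1+|t|)^3(\lambda h)^{-2}.
\]
Integration in $\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{piece}, with $h$ ranging over $\mathbb D$,
\[
|\cI|\lesssim\sum_{h\le1/|\lambda|}h^{d/2}+(1+|t|)^3\lambda^{-2}\sum_{1/|\lambda|<h\lesssim1}h^{d/2-2}.
\]
The first sum is $O(|\lambda|^{-d/2})$. The second is $O(|\lambda|^{2-d/2})$ if $d=2,3$, and $O(\log|\lambda|)$ if $d=4$. Since $|\lambda|\sim|\xi|$, this proves \eqref{decay}.
\end{proof}

\section{Proof of Proposition \ref{oned}}\label{sec:oned}

We approximate $f^{1/2+it}$ by $u^{1+2it}$, where $u=(f+\epsilon)^{1/2}$. The first lemma bounds $u''$ in $L^1$ independently of $\epsilon$, and the second turns this bound into decay.

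\subsection{The second derivative of a square root}

\begin{lem}\label{root}
Let $J$ be a bounded open interval, let $f\in C_c^4(J)$ be nonnegative, and let $u=(f+\epsilon)^{1/2}$ with $\epsilon>0$. Then
\[
\|u'\|_\infty\le\|u''\|_1\le|J|\,\|f^{(4)}\|_\infty^{1/2}.
\]
\end{lem}

\begin{proof}
Extend $f$ by zero. Then $u\in C^4(\R)$ and $u'$ has compact support in $J$, which gives the first inequality. At a point where $u''$ attains its minimum over $\R$, we have $u'''=0$ and $u^{(4)}\ge0$. At that point
\[
f^{(4)}=(u^2)^{(4)}=2uu^{(4)}+8u'u'''+6(u'')^2\ge6(u'')^2.
\]
Hence $u''\ge-\frac12\|f^{(4)}\|_\infty^{1/2}$ everywhere. Since $\int_J u''=0$, the norm $\|u''\|_1$ is twice the integral over $J$ of the negative part of $u''$. The second inequality follows.
\end{proof}

\subsection{The Fourier transform of a complex power}
For $\tau=0$ the next lemma amounts to two integrations by parts. For $\tau\ne0$ these would produce the term $u^{i\tau-1}(u')^2$, whose $L^1$ norm is not controlled by the right-hand side of \eqref{power-est}. Integrating by parts in the upper half-plane avoids this term.

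\begin{lem}\label{power}
Let $J$ be a bounded open interval, let $u\in C^2(J)$ be positive, and let $a\in C_c^2(J)$. If $\tau\in\R$ and $\lambda\ge1+|\tau|$, then
\begin{equation}\label{power-est}
\Big|\int_J e^{i\lambda x}u^{1+i\tau}a\,dx\Big|
\le C\,\frac{(1+|\tau|)^3}{\lambda^2}\,\|a\|_{C^2(J)}\int_J(u+|u'|+|u''|)\,dx
\end{equation}
with an absolute constant $C$.
\end{lem}

\begin{proof}
For $x\in J$, and for $\zeta\in\mathbb C$ with $\im\zeta>0$ or $\zeta=0$, set
\[
U=u(x)+\zeta u'(x),\qquad A=a(x)+\zeta a'(x),\qquad
E(x,\zeta)=e^{i\lambda(x+\zeta)}U^{1+i\tau}A.
\]
Either $\im U\ne0$ or $U=u(x)>0$. So $U\notin(-\infty,0]$, and we use the principal branch of the power. The operator $L=\partial_x-\partial_\zeta$ satisfies $L(x+\zeta)=0$, $LU=\zeta u''$, and $LA=\zeta a''$. Consequently,
\begin{equation}\label{LE}
LE=e^{i\lambda(x+\zeta)}\,\zeta\,U^{i\tau}\big((1+i\tau)u''A+a''U\big).
\end{equation}
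The functions $E$, $\partial_xE$, and $\partial_\zeta E$ are holomorphic in $\im\zeta>0$ and vanish for $x\notin\supp a$. Since $|U^{i\tau}|\le e^{\pi|\tau|}$, they are $O((1+|\zeta|)^2e^{-\lambda\im\zeta})$, with a constant depending on $u,a,\lambda,\tau$. This justifies the use of Fubini's and Cauchy's theorems below.

Integrate $LE$ over $x\in J$ and over $\zeta$ in the positive imaginary axis. The term $\partial_xE$ contributes nothing, and $-\partial_\zeta E$ contributes the boundary value $E(x,0)$. Thus
\begin{equation}\label{identity}
\int_J e^{i\lambda x}u^{1+i\tau}a\,dx=\int_J\Big(\int_0^{i\infty}LE(x,\zeta)\,d\zeta\Big)dx.
\end{equation}

Let $\delta=(1+|\tau|)^{-1}$. For each fixed $x$, we use Cauchy's theorem to move the inner integral to the ray
\[
\zeta=\begin{cases}
\rho e^{i\delta} & \text{if } u'(x)\ge0,\\
\rho e^{i(\pi-\delta)} & \text{if } u'(x)<0,
\end{cases}
\qquad 0<\rho<\infty.
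\]
On this ray $U=u+\rho|u'|e^{\pm i\delta}$. Hence $|\arg U|\le\delta$ and $|U^{i\tau}|\le e^{|\tau|\delta}\le3$. Also $\im\zeta=\rho\sin\delta\ge\rho\delta/2$. So \eqref{LE} gives
\[
|LE|\le3\delta^{-1}\|a\|_{C^2(J)}\,(u+|u'|+|u''|)\,\rho(1+\rho)e^{-\lambda\delta\rho/2}.
\]
Since $\lambda\delta\ge1$,
\[
\int_0^\infty\rho(1+\rho)e^{-\lambda\delta\rho/2}\,d\rho=\frac4{(\lambda\delta)^2}+\frac{16}{(\lambda\delta)^3}\le\frac{20}{(\lambda\delta)^2}.
\]
Inserting these bounds in \eqref{identity}, we obtain \eqref{power-est} with $C=60$.
\end{proof}

\subsection{Proof of \eqref{oned-est}}
Changing the signs of both $\lambda$ and $g$ if necessary, we may assume $\lambda>0$. We may also assume $\lambda\ge1+2|t|$, since otherwise \eqref{oned-est} follows from the triangle inequality.

The substitution $x=g(r)$ turns the integral in \eqref{oned-est} into
\[
\int_{\tilde J}e^{i\lambda x}\tilde f^{1/2+it}\,\tilde a\,dx,\qquad
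\tilde J=g(J),\quad\tilde f=f\circ g^{-1},\quad\tilde a=(a/|g'|)\circ g^{-1}.
\]
Here $\tilde f\ge0$, and both $\tilde f$ and $\tilde a$ have compact support in $\tilde J$. We have $|\tilde J|\le M^2$, and by the chain rule $\|\tilde f\|_{C^4(\tilde J)}$ and $\|\tilde a\|_{C^2(\tilde J)}$ are bounded in terms of $M$.

Let $u=(\tilde f+\epsilon)^{1/2}$ with $0<\epsilon\le1$. By Lemma \ref{root}, the integral $\int_{\tilde J}(u+|u'|+|u''|)\,dx$ is bounded in terms of $M$ alone. Lemma \ref{power} with $\tau=2t$ now gives
\[
\Big|\int_{\tilde J}e^{i\lambda x}(\tilde f+\epsilon)^{1/2+it}\,\tilde a\,dx\Big|\le C_M(1+|t|)^3\lambda^{-2}.
\]
Letting $\epsilon\to0$, we obtain \eqref{oned-est} by dominated convergence. \qed

\end{document}
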